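# A short proof of the strategy-robust regret bound for contextual pricing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huh and Kandasamy gave a polynomial-time approximation scheme for online contextual pricing whose regret bound holds at every Nash equilibrium of discounting buyers. We give a short proof of this guarantee. The seller cycles through copies of an expert algorithm, and we compare each equilibrium with the deviations "bid truthfully from round $s$ on". Summing over $s$ bounds the expected number of underbids. The proof needs no concentration inequality, no simulated private histories and no gradient-descent regret theorem. It also improves the factor $\epsilon^{-5/2}$ in the regret to $\epsilon^{-1}\sqrt{\log(1/\epsilon)}$. Replacing one section of the proof by two short lemmas gives the original theorem for the original mechanism, with explicit constants.

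## 1. Setting and results

### The model

We use the model of Huh and Kandasamy [HK]. Write $[q]_+=\max\{q,0\}$ and $\operatorname{rev}(p,b)=p\,\mathbf 1[p\le b]$. Logarithms are natural.

A *policy* is a function $f(x)=[\langle w,x\rangle+a]_+$ on $\mathbb R^d$, with $\|w\|\le1$ and $a\in\mathbb R$. The rounds $1,\dots,T$ are partitioned into sets $\mathcal T_i$, one for each buyer. Round $t$ runs as follows.

1. The seller privately chooses a policy $f_t$. At the same time, the environment chooses a unit vector $x_t$ and a value $\theta_t\in[0,1]$.
2. Everyone sees $x_t$. The current buyer sees $\theta_t$ and submits a sealed bid in $[0,1]$. The bid is rounded down to $b_t\in G=\{0,h,2h,\dots,1\}$.
3. The price $p_t=f_t(x_t)$ is announced, and $f_t$ may be revealed. The seller earns $\operatorname{rev}(p_t,b_t)$. The buyer gets utility $u_t=(\theta_t-p_t)\mathbf 1[p_t\le b_t]$.

The environment chooses $(x_t,\theta_t)$ as an arbitrary function of past contexts, prices and revealed policies. This includes all fixed sequences. Bids, allocations and payments are seen only by the seller and the current buyer. Buyers may see one another's values.

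Buyer $i$ maximizes $\mathbb E\sum_{t\in\mathcal T_i}\gamma_i^{t-1}u_t$, where $0<\gamma_i\le\bar\gamma<1$. The seller knows $T$ and $\bar\gamma$, but not the environment or the partition. The regret of a profile of buyer strategies is
$$
\mathrm{Reg}=\mathbb E\Big[\sup_f\sum_t\operatorname{rev}(f(x_t),\theta_t)-\sum_t\operatorname{rev}(p_t,b_t)\Big].
$$
The *strategic regret* $\mathrm{SReg}$ is the supremum of $\mathrm{Reg}$ over all Nash equilibria.

The seller has a black-box algorithm $\mathcal L$ for $K$ experts. It maps past reward vectors in $[0,1]^K$ to a distribution over experts. We assume that, for every $n$, its expected regret after $n$ rounds is at most $R(n\log K)$ against every *non-anticipating* adversary. This means an adaptive adversary that fixes each reward vector without seeing the current draw. The function $R$ is nonnegative, nondecreasing and concave.

For example, Hedge with a decreasing learning rate has regret at most $\sqrt{2n\log K}+\sqrt{(\log K)/8}$ [CL, Theorem 2.3]. So for Hedge we may take $R(y)=2\sqrt y$.

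### The mechanisms

Fix $\epsilon\in(0,1/4]$. We keep the parameters of [HK]:
$$
H=\frac{\bar\gamma}{1-\bar\gamma},\qquad
\rho=\min\Big\{1,\frac{\epsilon^3}{2048H}\Big\},\qquad
\frac1h=m=\big\lceil\max\{T^2,1024\epsilon^{-3}\}\big\rceil,\qquad
M=\lceil256\epsilon^{-2}\rceil .
$$

We also keep their experts. Let $\eta=\epsilon/32$ and $\Pi(y)=y/\max\{1,\|y\|\}$. Let $J$ be the grid that divides $[-1,2]$ into $\lceil24/\epsilon\rceil$ equal parts. An expert $z$ consists of:

- a set $S\subseteq\{1,\dots,T\}$ with $|S|\le M$;
- coefficients $\beta_\tau\in\eta\mathbb Z\cap[-8/\epsilon,8/\epsilon]$ for $\tau\in S$;
- a bias $a'\in J$.

Its policy and reward in round $t$ are
$$
f_t^z(x)=\Big[\Big\langle\Pi\Big(\sum_{\tau\in S,\ \tau<t}\beta_\tau x_\tau\Big),x\Big\rangle+a'-\frac\epsilon2\Big]_+,
\qquad r_t(z)=\operatorname{rev}(f_t^z(x_t),b_t).
$$
Let $K$ be the number of experts. Then $\Lambda:=\log K=O(\epsilon^{-2}\log(T/\epsilon))$.

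In each round the seller privately draws an expert $z_t$. With probability $1-\epsilon$ it uses $f_t^{z_t}$. With probability $\epsilon$ it *explores*, using a constant price drawn uniformly from $G$. We consider two ways to draw $z_t$.

- **Sparse update (SUM), the mechanism of [HK].** Draw $z_t$ from a single copy of $\mathcal L$. After the bid, toss a private coin $\xi_t\sim\mathrm{Bernoulli}(\rho)$, and feed $r_t$ to $\mathcal L$ only if $\xi_t=1$.
- **Round robin.** Keep $D$ copies of $\mathcal L$, where $D$ is the least positive integer with $\bar\gamma^D\le\epsilon^4$. Draw $z_t$ from copy $t\bmod D$, and feed $r_t$ to that copy.

### What was known

The main theorem of [HK, §4] states that SUM satisfies
$$
\mathrm{SReg}\le\rho^{-1}R(\rho T\Lambda)+O\Big(\sqrt{\rho^{-1}T\log(KT)}+\epsilon T\Big)+\min\{T,M\}.\tag{1}
$$
With Hedge, it runs in time $(T/\epsilon)^{O(\epsilon^{-2})}\operatorname{poly}(d,T,1/\epsilon)$ and achieves
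$$
\mathrm{SReg}=O\Big(\big(\epsilon^{-1}+\epsilon^{-5/2}\sqrt H\big)\sqrt{T\log(T/\epsilon)}+\epsilon T\Big).\tag{2}
$$
I know of no other proof and no better bound in this model. Earlier work treats stochastic values [ARS] and, using differential privacy, adversarial values without contexts [HLW].

### What is new

**Theorem 1.** *The round-robin mechanism satisfies*
$$
\mathrm{SReg}\le D\,R(T\Lambda/D)+11\epsilon T+\min\{T,M\}.
$$
*With Hedge, it has the running time above and satisfies (2) for all parameter values. It also satisfies*
$$
\mathrm{SReg}=O\Big(\epsilon^{-1}\sqrt{(1+H)\log(1/\epsilon)}\,\sqrt{T\log(T/\epsilon)}+\epsilon T\Big).\tag{3}
$$

**Theorem 2.** *The unmodified mechanism SUM satisfies*
$$
\mathrm{SReg}\le\rho^{-1}R(\rho T\Lambda)+\sqrt{2T\Lambda/\rho}+3\epsilon T+\min\{T,M\}.
$$
*In particular, (1) holds. With Hedge, so do (2) and the running time above.*

Section 2 is common to both proofs. Theorem 1 then needs Section 3, and Theorem 2 needs Section 4. These two sections are independent. Section 5 substitutes the parameters.

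The simplifications are as follows.

| Step | [HK] | Theorem 1 | Theorem 2 |
|---|---|---|---|
| Approximation | Lazy gradient-descent regret bound, sketch with an inner loop, two revenue lemmas | One perceptron argument | The same argument |
| Incentives | One-round deviation, continued on a virtual private history | Switch to truthful bidding and sum over the switching time | Change one entry of a bidding plan |
| Learning | Martingale Bernstein inequality, tail integration, case split | Add the regrets of the copies | One exponential moment |

The main new step is Lemma 3. The other ideas have the following sources.

- Cycling through copies of a learner is due to Weinberger and Ordentlich [WO].
- Haghtalab, Lykouris, Nietert and Wei [HLNW, §2.2] use such delays against a single discounting agent. They obtain $\alpha$-approximate best responses in every round from a delay of $\lceil T_\gamma\log(T_\gamma/\alpha)\rceil$, where $T_\gamma=1/(1-\gamma)$. That delay is too long to give (2) as $\bar\gamma\to1$. Lemma 3 asks only for an average guarantee, which removes the factor $\log T_\gamma$.
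- Random prices are used to make lies costly in [ARS, HLW, HK].
- Lemma 1 proves the approximation property of [HK] by the perceptron argument [N]. Indexing experts by mistake rounds goes back to [BPS].
- Lemma 4 is a shortened form of the deviation argument of [HK].

## 2. Reduction to counting underbids

**Lemma 1.** *For every sequence $(x_t,\theta_t,b_t)_{t\le T}$, every policy $f$ and every $\delta\ge0$,*
$$
\sum_t\operatorname{rev}(f(x_t),\theta_t)\le\max_z\sum_t r_t(z)+\Big(\delta+\frac{3\epsilon}4\Big)T+\min\{T,M\}+\#\{t:b_t<\theta_t-\delta\}.
$$

*Proof.* Let $f$ have parameters $(w,a)$. If $a-\delta>2$, then $f$ never sells. If $a-\delta<-1$, its prices are at most $\delta$. The claim is trivial in both cases. Otherwise, choose $a'\in J$ with $0\le a-\delta-a'\le\epsilon/8$.

Starting from $y_1=0$, define $e_t=\langle\Pi(y_t)-w,x_t\rangle$. If $|e_t|>\epsilon/8=4\eta$, put $t$ in $S$ and set
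$$
\beta_t=-\eta\operatorname{sign}(e_t),\qquad y_{t+1}=y_t+\beta_tx_t .
$$
Otherwise set $y_{t+1}=y_t$.

Consider $\Phi(y)=\|y-w\|^2-[\|y\|-1]_+^2$. Since $\|w\|\le1$, we have $\Phi\ge0$ and $\Phi(0)\le1$. The subtracted term is convex with gradient $2(y-\Pi(y))$, so
$$
\Phi(y+g)\le\Phi(y)+2\langle\Pi(y)-w,g\rangle+\|g\|^2 .
$$
Each update therefore lowers $\Phi$ by at least $8\eta^2-\eta^2$. Hence $|S|\le1/(7\eta^2)\le M$, and $z=(S,\beta,a')$ is an expert. Its weight vector in round $t$ is $\Pi(y_t)$.

Take a round $t\notin S$ with $b_t\ge\theta_t-\delta$. If $f$ earns a positive amount $p$, then $p=\langle w,x_t\rangle+a\le\theta_t$. The expert's price is $[q]_+$, where
$$
q=p+e_t+(a'-a)-\epsilon/2\in[\,p-\delta-3\epsilon/4,\ p-\delta\,].
$$
Thus $[q]_+\le b_t$, so the expert sells and earns at least $p-\delta-3\epsilon/4$. If $f$ earns nothing, the expert does no worse. In each remaining round, $f$ earns at most $1$. ∎

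Call $A_t=\{b_t<\theta_t-\epsilon\}$ an *underbid*. Define the learning regret
$$
X=\mathbb E\max_z\sum_t\big(r_t(z)-r_t(z_t)\big).
$$
The seller earns $r_t(z_t)$ unless it explores, and exploration costs at most $\epsilon T$ in expectation. Lemma 1 with $\delta=\epsilon$ therefore gives, for both mechanisms,
$$
\mathrm{Reg}\le X+\sum_t\Pr(A_t)+\tfrac{11}4\epsilon T+\min\{T,M\}.\tag{4}
$$

To count underbids, we use the buyer's *forgone surplus*
$$
\ell_t=[\theta_t-p_t]_+-u_t\ \ge0 .
$$

**Lemma 2.**

*(a) At value $\theta$ and price $p$, a truthful bid earns at least $\max\{0,[\theta-p]_+-h\}$.*

*(b) Under any strategy profile, $\mathbb E[\ell_t\mathbf 1_{A_t}]\ge(\epsilon^3/8)\Pr(A_t)$.*

*Proof.* (a) The rounded bid lies in $(\theta-h,\theta]$. So the buyer never buys at a loss, and misses a purchase only when $\theta-p<h$.

(b) On $A_t$, the interval $(b_t,b_t+\epsilon/2]$ contains $\lfloor\epsilon m/2\rfloor\ge\epsilon(m+1)/4$ of the $m+1$ points of $G$. At each of these prices, $\ell_t\ge\epsilon/2$. The exploration coin and the exploration price are independent of $(\theta_t,b_t)$. Hence
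$$
\mathbb E[\ell_t\mathbf 1_{A_t}]\ge\epsilon\cdot\frac\epsilon4\cdot\frac\epsilon2\cdot\Pr(A_t).\qquad∎
$$

## 3. Round robin: proof of Theorem 1

**Lemma 3.** *At every Nash equilibrium of the round-robin mechanism, $\sum_t\mathbb E\ell_t\le(h+\bar\gamma^D)T$.*

*Proof.* Fix a buyer $i$ and write $\gamma=\gamma_i$. For an integer $s\le T$, let this buyer follow its equilibrium strategy before round $s$ and bid truthfully from round $s$ on. For $s\le1$, this means always bidding truthfully. Run the equilibrium and the deviation with the same random seeds, and let $u_t'$ denote utility under the deviation.

The two runs coincide before round $s$. Given the seeds, $f_t$ depends only on earlier contexts and on bids from rounds at most $t-D$. The pair $(x_t,\theta_t)$ depends only on earlier contexts and policies. By induction, the runs have the same contexts, values and policies in every round $t<s+D$.

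Let $t\in\mathcal T_i$ with $t\ge s$. By Lemma 2(a), $u_t'\ge[\theta_t-p_t]_+-h$ if $t<s+D$, and $u'_t\ge0$ in any case. Since $[\theta_t-p_t]_+\le1$,
$$
u_t'-u_t\ge\ell_t-h-\mathbf 1[t\ge s+D].
$$
The deviation is not profitable, so
$$
\sum_{t\in\mathcal T_i,\ t\ge s}\gamma^{t-s}\big(\mathbb E\ell_t-h-\mathbf 1[t\ge s+D]\big)\le0 .
$$

Sum this over all integers $s\le T$, including the nonpositive ones. For each $t$,
$$
\sum_{s\le t}\gamma^{t-s}=\frac1{1-\gamma},\qquad\sum_{s\le t-D}\gamma^{t-s}=\frac{\gamma^D}{1-\gamma}.
$$
The factor $1/(1-\gamma)$ cancels, leaving $\sum_{t\in\mathcal T_i}(\mathbb E\ell_t-h-\gamma^D)\le0$. Now sum over buyers. ∎

*Proof of the regret bound in Theorem 1.* Regret never exceeds $T$, so we may assume $T>M$. Then $h\le T^{-2}\le\epsilon^4/32$. By Lemmas 2(b) and 3,
$$
\sum_t\Pr(A_t)\le8\epsilon^{-3}(h+\bar\gamma^D)T\le\tfrac{33}4\epsilon T .
$$

The vector $r_t$ is determined without seeing $z_t$, so each copy of $\mathcal L$ faces a non-anticipating adversary. Suppose copy $j$ serves $n_j$ rounds. A maximum of sums is at most the sum of the maxima, so by concavity
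$$
X\le\sum_{j=1}^DR(n_j\Lambda)\le D\,R(T\Lambda/D).
$$
Substitute both estimates into (4). ∎

## 4. Sparse update: proof of Theorem 2

The regret bound follows at once from (4) and the next two lemmas.

**Lemma 4.** *At every Nash equilibrium of SUM, $\Pr(A_s)=0$ for every round $s$.*

*Proof.* Let $s\in\mathcal T_i$. Buyer $i$'s own past bids and outcomes are determined recursively by its random seed and its external observations, namely contexts, values, prices and revealed policies. Its strategy is therefore a list of functions, one per round, from the seed and external observations to a bid. Change only the function for round $s$, so that it bids truthfully on $A_s$. Compare the two runs with the same seeds.

Off $A_s$, the runs coincide. On $A_s$, the buyer gains at least $\ell_s-h$ in round $s$, by Lemma 2(a).

If $\xi_s=0$, the seller discards the changed bid, no other party sees it, and none of the buyer's later functions takes it as input. All later rounds then coincide. If $\xi_s=1$, each later utility falls by at most $2$, since utilities lie in $[-1,1]$.

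The coin $\xi_s$ is independent of $A_s$, and $\sum_{k\ge1}\gamma_i^k\le H$. By Lemma 2(b), the expected gain from the deviation is at least
$$
\gamma_i^{s-1}\big(\epsilon^3/8-h-2\rho H\big)\Pr(A_s).
$$
Both $h$ and $2\rho H$ are at most $\epsilon^3/1024$, so the bracket is positive. Equilibrium forces $\Pr(A_s)=0$. ∎

**Lemma 5.** *For SUM, $X\le\rho^{-1}R(\rho T\Lambda)+\sqrt{2T\Lambda/\rho}$.*

*Proof.* Put $Y_t(z)=(1-\xi_t/\rho)\,r_t(z)$. The coin $\xi_t$ is tossed after $r_t$ and $z_t$ are fixed, so $\mathbb EY_t(z_t)=0$. Hence
$$
X\le\rho^{-1}\,\mathbb E\max_z\sum_t\xi_t\big(r_t(z)-r_t(z_t)\big)+\mathbb E\max_z\sum_tY_t(z).
$$

Conditioning on all the coins leaves the law of the other seeds unchanged. The $n=\sum_t\xi_t$ selected rounds then form a run of $\mathcal L$ against a non-anticipating adversary. By concavity, the first expectation is at most $\mathbb ER(n\Lambda)\le R(\rho T\Lambda)$.

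For the second expectation, let $\lambda>0$ and $r\in[0,1]$. Since $e^{-y}\le1-y+y^2/2$ for all $y\ge0$,
$$
\mathbb Ee^{\lambda(1-\xi_t/\rho)r}\le e^{\lambda r}\Big(1-\lambda r+\frac{\lambda^2}{2\rho}\Big)\le e^{\lambda^2/(2\rho)} .
$$
Apply this conditionally in each round, and then use Jensen's inequality:
$$
\mathbb E\max_z\sum_tY_t(z)\le\frac1\lambda\log\sum_z\mathbb Ee^{\lambda\sum_tY_t(z)}\le\frac\Lambda\lambda+\frac{\lambda T}{2\rho}.
$$
Take $\lambda=\sqrt{2\rho\Lambda/T}$. ∎

## 5. Rates and running time

For Hedge, take $R(y)=2\sqrt y$, and note that $\min\{T,M\}\le\sqrt{TM}$. Both regret bounds become
$$
O\Big(\epsilon^{-1}\sqrt{\kappa\,T\log(T/\epsilon)}+\epsilon T\Big),
$$
with $\kappa=1/\rho$ for SUM and $\kappa=D$ for round robin.

For SUM, $1/\rho\le1+2048H\epsilon^{-3}$ gives (2).

For round robin, let $k=\lceil H\epsilon^{-2}\rceil$. Bernoulli's inequality gives $\bar\gamma^{-k}=(1+1/H)^k\ge\epsilon^{-2}$. Hence $D\le2k\le2+2H\epsilon^{-2}$, which gives (2). Also $\log(1/\bar\gamma)\ge1-\bar\gamma=1/(1+H)$. Hence $D\le1+4(1+H)\log(1/\epsilon)$, which gives (3).

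In each round, either mechanism evaluates $K=(T/\epsilon)^{O(\epsilon^{-2})}$ experts, draws once from $\mathcal L$, and makes at most one update. This gives the stated running time and completes the proofs of both theorems. ∎

## 6. Remarks

**Comparison for a general oracle.** The bound $D\le2\lceil H\epsilon^{-2}\rceil$ implies $D\le\max\{2,1/\rho\}$. The function $\kappa\mapsto\kappa R(T\Lambda/\kappa)$ is nondecreasing, because $R$ is concave and nonnegative. So the oracle term of Theorem 1 is at most that of (1) when $\rho\le1/2$, and at most twice it otherwise. Theorem 2 gives (1) in all cases.

**Truthful buyers.** Use one copy of $\mathcal L$, updated in every round, with no exploration. Lemma 1 holds unchanged for $\epsilon\le1/2$. Taking $\delta=h$ gives
$$
\mathrm{Reg}\le R(T\Lambda)+\tfrac34\epsilon T+\min\{T,M\}+hT .
$$
This is exactly the truthful-buyer bound of [HK, §3].

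**Public bids.** The proof of Theorem 1 never uses that past bids are hidden from other buyers. It remains valid if all buyers see all past bids and outcomes, provided the environment does not. The analysis of SUM, both here and in [HK], does use this privacy.

**Existence of equilibria.** The bounds are not vacuous, for the reason given in [HK]. With bids restricted to $G$, either mechanism defines a finite game, which has a mixed equilibrium by Nash's theorem. The part of a bid lost in rounding serves only as the buyer's private randomness. So this equilibrium persists when bids range over $[0,1]$.
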